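\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{statement}[theorem]{Statement}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\nt}[1]{\|#1\|_{\mathbb T}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Simple spectrum for random geometric graphs]
{\bf SIMPLE SPECTRUM FOR HIGH-DIMENSIONAL RANDOM GEOMETRIC GRAPHS}
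\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the adjacency matrix of the random geometric graph with fixed edge density on $n$ uniform points of the sphere $S^{d-1}$. Suppose that $d$ is at least a fixed power of $\log n$. It is proved that, with probability at least $1-\exp(-\min(d,n)^c)$, all eigenvalues are simple, no eigenvector has a zero coordinate, and the characteristic polynomial has no rational factor of small degree. In particular the matrix is invertible. This is the geometric counterpart of Babai's conjecture, which Tao and Vu proved for graphs with independent edges. The two models are close in total variation only for $d\gg n^3$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\A_n=\{A_{ij}\}_{i,j=1}^n$ be the symmetric random matrix defined by the following conditions {\bf (G)}:\\
a) $X_1,\dots,X_n$ are independent points with the uniform distribution on the unit sphere $S^{d-1}\subset\R^d$;\\
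b) $A_{ii}=0$ and $A_{ij}=\chi(X_i,X_j)$ for $i\ne j$, where $\chi(x,y)=\one\{\sqrt d\,\langle x,y\rangle\ge\tau\}$;\\
c) the threshold $\tau=\tau(p,d)$ is determined by $\E A_{12}=p$, and $p\in(0,1)$ is fixed;\\
d) $d=d(n)\ge(\log n)^{C_*}$.

Thus $\A_n$ is the adjacency matrix of the random geometric graph $G(n,p,d)$. Here $C_*$ is an absolute constant, and so is $c_*$ below. The proof works with $C_*=2000$ and $c_*=1/2000$. We have not tried to optimize these values.

A symmetric matrix of order $n$ has \emph{simple spectrum} if it has $n$ distinct eigenvalues. The \emph{degree} of an eigenvalue of an integer matrix is the degree of its minimal polynomial over $\Q$.

If the entries of a symmetric matrix have a joint density, its spectrum is almost surely simple. For discrete entries the question is arithmetic, and the standard methods depend on independence of the entries. We answer it for $G(n,p,d)$.

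\begin{theorem}{\bf (Simple spectrum)}\label{th:main}
Let $\A_n$ satisfy {\bf (G)}, let $D=\min(d,n)$ and let $n\ge n_0(p)$. With probability at least $1-\exp(-D^{c_*})$\\
a) $\A_n$ has simple spectrum;\\
b) all coordinates of all eigenvectors of $\A_n$ are nonzero;\\
c) every eigenvalue of $\A_n$ has degree larger than $D^{c_*}$. In particular $\det\A_n\ne0$.
\end{theorem}

For the smallest $d$ allowed in Theorem~\ref{th:main}, all $n-1$ edges at a vertex are determined by polylogarithmically many coordinates of that vertex. The theorem shows that this is enough randomness to exclude coincidences in the spectrum. One consequence is that, with high probability, $G(n,p,d)$ belongs to the class of graphs for which isomorphism is decided in polynomial time by the spectral algorithm of~\cite{BGM}.

Babai conjectured that the Erd\H{o}s--R\'enyi graph $G(n,1/2)$ has simple spectrum with high probability. The conjecture was proved in~\cite{TV}.

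\begin{theorem}{\bf (Tao--Vu)}
For fixed $p\in(0,1)$ and $B>0$ and all large $n$, the adjacency matrix of $G(n,p)$ has simple spectrum with probability at least $1-n^{-B}$.
\end{theorem}

Nguyen, Tao and Vu~\cite{NTV} bounded the gaps between the eigenvalues. They also proved part b) for $G(n,p)$, which answered a question from~\cite{DLL}. Sparse graphs were treated by Luh and Vu~\cite{LV}. For Wigner matrices with subgaussian entries Campos, Jenssen, Michelen and Sahasrabudhe~\cite{CJMS} showed that a multiple eigenvalue has exponentially small probability. Invertibility of random symmetric matrices goes back to Costello, Tao and Vu~\cite{CTV}, and an exponential bound under a uniform bound on the atoms was recently obtained in~\cite{LYY}. For factors of the characteristic polynomial see~\cite{OW} and~\cite{FJSS}. In all these works the entries above the diagonal are independent.

The graph $G(n,p,d)$ with growing $d$ was studied by Devroye, Gy\"orgy, Lugosi and Udina~\cite{DGLU}. Its distance from the independent model was found in~\cite{BDER}.

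\begin{theorem}{\bf (Bubeck--Ding--Eldan--R\'acz)}
Fix $p\in(0,1)$. The total variation distance between $G(n,p,d)$ and $G(n,p)$ tends to $0$ if $d/n^3\to\infty$ and to $1$ if $d/n^3\to0$.
\end{theorem}

These two theorems give simple spectrum for $d\gg n^3$, and we know of no earlier result on simplicity for $d\ll n^3$. Theorem~\ref{th:main} replaces $n^3$ by a power of $\log n$. Its proof uses neither of the two theorems.

\begin{remark}
Some lower bound on $d$ is necessary. If two vertices $i,j$ have the same closed neighbourhood, then $e_i-e_j$ is an eigenvector with eigenvalue $-1$. On the circle ($d=2$) a positive proportion of the pairs of consecutive points are of this kind. We do not determine the smallest admissible dimension. The case of large fixed $d$ and the case $p\to0$ are not covered here.
\end{remark}

Everywhere below $n$ is large in terms of $p$. The letters $c,C,C_0$ denote positive constants which depend only on $p$, and $c,C$ may change from line to line. Note that $|\tau|\le C$, because $\sqrt d\langle X_1,X_2\rangle$ is asymptotically standard normal. We write $[n]=\{1,\dots,n\}$ and $e(x)=\exp(2\pi\mathrm ix)$, and $\nt{x}$ is the distance from $x$ to $\Z$. The symbol $|\cdot|$ stands for modulus, Euclidean length or cardinality, and $\|\cdot\|$ for the spectral norm. For $m\le n$ we denote by $\A_m$ the upper left $m\times m$ block of $\A_n$ and put
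$$
N_m(y)=(\chi(X_1,y),\dots,\chi(X_m,y))^T .
$$
Finally, $Y$ is a uniform point of $S^{d-1}$ independent of $X_1,\dots,X_n$, and $\Pb_Y,\E_Y$ refer to $Y$ alone.

\section{Proof of the main result}

We use the parameters
\begin{equation}\label{eq:param}
L=\lfloor D^{1/400}\rfloor,\qquad T=L^8,\qquad t=L^{32}.
\end{equation}
By condition d),
\begin{equation}\label{eq:range}
\log n\le L^{1/4},\qquad t\le D^{1/12}.
\end{equation}
The proof adds the points one at a time and estimates the probability that the new row is orthogonal to certain vectors. We need two definitions.

\begin{definition}
A nonzero vector $w\in\C^m$ is a quasi-eigenvector of $\A_m$ if there is an algebraic integer $\lambda$ such that the first $m-2$ coordinates of $(\A_m-\lambda\I)w$ vanish, and $\lambda,w_1,\dots,w_m$ lie in a number field of degree at most $2L$.
\end{definition}

\begin{definition}
Let $\mathcal G_m$ be the event that
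\begin{equation}\label{eq:good}
\Pb_Y\big(N_m(Y)^Tw=0\text{ for all }w\in W\big)\le2^{1-L}
\end{equation}
whenever $W$ is a nonzero $\A_m$-invariant subspace of $\Q^m$ or consists of one quasi-eigenvector of $\A_m$.
\end{definition}

The event $\mathcal G_m$ depends only on $X_1,\dots,X_m$. In Theorem~\ref{th:good} we show that $\Pb(\mathcal G_m^c)\le2^{-L}$ for $n/3\le m\le n$. That theorem is based on an estimate for the characteristic function of $N_n(Y)$, which is Theorem~\ref{th:fourier}.

The effect of a new point on multiplicities is described by the following standard fact.

\begin{lemma}\label{l:border}
Let $\lambda\in\R$ and $c_m=\dim\ker(\A_m-\lambda\I)$. Then $c_{m+1}\le c_m+1$. If $N_m(X_{m+1})$ is not orthogonal to $\ker(\A_m-\lambda\I)$, then $c_{m+1}=c_m-1$.
\end{lemma}

\begin{proof}
Put $N=N_m(X_{m+1})$. A vector $(v,0)$ lies in $\ker(\A_{m+1}-\lambda\I)$ if and only if $v\in\ker(\A_m-\lambda\I)$ and $N^Tv=0$. This gives the first claim. In the second case $N$ is not in the range of $\A_m-\lambda\I$, so every vector of $\ker(\A_{m+1}-\lambda\I)$ has last coordinate $0$.
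\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
a) Let $\mathcal B_m$ be the event that $N_m(X_{m+1})$ is orthogonal to the whole eigenspace of some eigenvalue $\lambda$ of $\A_m$. This eigenspace has a basis with entries in $\Q(\lambda)$. An integer vector orthogonal to it is therefore orthogonal to the eigenspaces of all conjugates of $\lambda$. Hence it is orthogonal to the nonzero invariant subspace $\ker\Pi(\A_m)\subset\Q^m$, where $\Pi$ is the minimal polynomial of $\lambda$. There are at most $m$ such subspaces. By Theorem~\ref{th:good},
$$
\Pb(\mathcal B)\le\sum_{n/3\le m<n}\big(2^{-L}+m2^{1-L}\big)\le2n^22^{-L},
\qquad\mathcal B:=\bigcup_{n/3\le m<n}\mathcal B_m .
$$
Suppose that $\mathcal B$ does not occur, and let $n/3\le m<n$. By Lemma~\ref{l:border}, $c_{m+1}\ge2$ implies $c_m\ge1$, and then $c_m=c_{m+1}+1$. So a multiple eigenvalue of $\A_n$ or of $\A_{n-1}$ would give $c_{m_0}\ge n+1-m_0>m_0$ for $m_0=\lceil n/3\rceil$, which is impossible. Thus both matrices have simple spectrum.

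b) If $(v,0)$ is an eigenvector of $\A_n$, then $v$ is an eigenvector of $\A_{n-1}$ orthogonal to $N_{n-1}(X_n)$. Outside $\mathcal B$ the vector $v$ spans its eigenspace, so $\mathcal B_{n-1}$ occurs, a contradiction. Since the points are exchangeable, the probability that a) or b) fails is at most $2n^32^{-L}$.

c) Fix a real algebraic integer $\lambda$ of degree at most $L^{1/3}$. We claim that
\begin{equation}\label{eq:onelambda}
\Pb\big(\operatorname{rank}(\A_n-\lambda\I)=n-1\big)\le Cn^32^{-L/2}.
\end{equation}
When $\A_m-\lambda\I$ has an inverse $\RR_m$, put
\begin{align*}
B_m(x,y)&=\chi(x,y)-N_m(x)^T\RR_mN_m(y),\\
Q_m(x)&=-\lambda-N_m(x)^T\RR_mN_m(x).
\end{align*}
The Schur complement of $\A_m-\lambda\I$ in $\A_n-\lambda\I$ has diagonal entries $Q_m(X_i)$ and off-diagonal entries $B_m(X_i,X_j)$, where $i,j>m$.

Suppose first that some principal minor of $\A_n-\lambda\I$ of order $n-2$ is nonzero. At the cost of a factor $n^2$ we may assume that it is the leading one. We omit the index $m=n-2$. Let $\alpha(x)$ be the principal complex square root of $Q(x)$. The Schur complement is singular, so
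$$
B(X_{n-1},X_n)=\pm\alpha(X_{n-1})\alpha(X_n).
$$
Fix the sign, and let $\mathcal E(x,y)$ be the event that $\RR$ exists and $B(x,y)=\pm\alpha(x)\alpha(y)$. By the decoupling inequality (Lemma~\ref{a:decoupling}),
\begin{equation}\label{eq:dec}
\Pb\big(\mathcal E(X_{n-1},X_n)\big)^2\le\Pb\big(\mathcal E(X_{n-1},Y)\cap\mathcal E(X_n,Y)\big).
\end{equation}
Put $(a,a')=(\alpha(X_n),\alpha(X_{n-1}))$ if $\alpha(X_{n-1})\ne0$, and $(a,a')=(1,0)$ otherwise. Define
$$
w=\big(-\RR\,(aN(X_{n-1})-a'N(X_n)),\ a,\ -a'\big)\in\C^n .
$$
This vector is nonzero and does not depend on $Y$. The first $n-2$ coordinates of $(\A_n-\lambda\I)w$ vanish. The entries of $w$ lie in $\Q(\lambda,a,a')$, which has degree at most $4L^{1/3}$. Hence $w$ is a quasi-eigenvector of $\A_n$. On the event in the right-hand side of~\eqref{eq:dec},
$$
N_n(Y)^Tw=aB(X_{n-1},Y)-a'B(X_n,Y)=0 .
$$
By Theorem~\ref{th:good}, that event has probability at most $3\cdot2^{-L}$.

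Suppose now that all principal minors of order $n-2$ vanish. By Lemma~\ref{a:minors}, at the cost of a factor $n^3$ we may assume that $\RR_{n-3}$ exists and $B_{n-3}(X_{n-2},X_{n-1})=0$. This says that $N_{n-2}(X_{n-1})^Tw=0$ for
$$
w=\big(-\RR_{n-3}N_{n-3}(X_{n-2}),\ 1\big),
$$
which is a quasi-eigenvector of $\A_{n-2}$. The probability is again at most $3\cdot2^{-L}$. This proves~\eqref{eq:onelambda}.

All conjugates of an eigenvalue of $\A_n$ have modulus at most $n$. If its degree is $k$, the coefficients of its minimal polynomial are therefore at most $(2n)^k$ in modulus. By~\eqref{eq:range}, the number of possible eigenvalues of degree at most $L^{1/3}$ is at most
$$
\exp(CL^{2/3}\log n)\le\exp(CL^{11/12}).
$$
We sum~\eqref{eq:onelambda} over them and add the bound for a) and b). The total is at most $2^{-L/3}\le\exp(-D^{c_*})$. Since $L^{1/3}\ge D^{c_*}$, the theorem follows.
\end{proof}

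\section{Arithmetic structure of eigenvectors}

In this section $n/3\le m\le n$, and we prove the following result.

\begin{theorem}\label{th:good}
Under the conditions {\bf (G)}, $\Pb(\mathcal G_m)\ge1-2^{-L}$.
\end{theorem}

\begin{remark}
As in Tao and Vu~\cite{TV}, we show that an eigenvector cannot have additive structure. The separate treatment of sparse vectors, and the comparison of the number of structured vectors with their probability, follow Rudelson and Vershynin~\cite{RV}. Growth of level sets of a characteristic function is an idea of Hal\'asz~\cite{Halasz}. We pass to the dual set by Parseval's identity as in Nguyen and Vu~\cite{NV}, and we encode this set by a random sample of coordinates as in Campos, Mattos, Morris and Morrison~\cite{CMMM}. Invariant subspaces modulo a prime are also studied, for independent signs, in~\cite{Xiang}.
\end{remark}

The geometry enters only through two facts, which are proved in Section~\ref{sec:fourier}. For $\varphi\in(\R/\Z)^n$ put
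$$
\beta(\varphi)=\E_Y\,e\Big(\sum_{i=1}^n\varphi_i\chi(X_i,Y)\Big).
$$
A vector indexed by a subset of $[n]$ is extended by zeros. Let $\mathcal O$ be the event that $|\langle X_i,X_j\rangle|\le d^{-1/4}$ for all $i\ne j$. Let $\mathcal F$ be the event that
\begin{equation}\label{eq:fourier}
|\beta(\varphi)|\le C_0\exp\Big(-\frac Tn\sum_{i=1}^n\nt{\varphi_i}^2\Big)\qquad\text{for all }\varphi .
\end{equation}
The first fact is that $\mathcal O\cap\mathcal F$ has probability at least $1-2e^{-T}$ (Theorem~\ref{th:fourier}). The second is that a nontrivial linear combination of the $\chi(X_i,Y)$ is nonzero with probability at least $c$ (Statement~\ref{st:nonzero}).

We fix a prime $q\in[2^L,2^{L+1}]$ and put
$$
\delta=L^{-3},\qquad\theta=s_0=L^{-2},\qquad K=2^{24},\qquad s_1=4Ks_0 .
$$

\subsection{Sparse vectors}

Let $\mathcal S$ be the event that there is no nonzero vector $w$ in $\F_2^m$ or in $\F_q^m$ with
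$$
|\supp w|\le2\delta n\quad\text{and}\quad|\supp\A_mw|\le2\delta n .
$$

\begin{lemma}\label{l:sparse}
$\Pb(\mathcal O\setminus\mathcal S)\le e^{-cn}$.
\end{lemma}

\begin{proof}
The number of $w$ with $|\supp w|\le2\delta n$ is at most $2(eq/2\delta)^{2\delta n}=e^{o(n)}$. Fix such a vector $w\ne0$ and condition on the points $X_i$, $i\in\supp w$. We may assume that these points satisfy the inequalities which define $\mathcal O$. There are at least $n/4$ coordinates $(\A_mw)_j$ with $j\notin\supp w$. They are conditionally independent, and by Statement~\ref{st:nonzero} each is nonzero with probability at least $c$. By Lemma~\ref{a:chernoff}, the probability that at most $2\delta n$ of them are nonzero is at most $e^{-cn}$. A union bound completes the proof.
\end{proof}

\subsection{Structured matrices}

Let $1\le k\le2L$ and $G=\F_q^k$, so that $\log_2|G|\le2L(L+1)$. For an $m\times k$ matrix $\V$ over $\F_q$ with rows $v_1,\dots,v_m\in G$ put
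$$
|\xi|_\V=\Big(\frac1n\sum_{i=1}^m\nt{v_i\cdot\xi/q}^2\Big)^{1/2},\qquad
\Gamma(s)=\{\xi\in G:|\xi|_\V\le s\}.
$$
The function $|\cdot|_\V$ is even and satisfies the triangle inequality.

\begin{definition}
Put $\rho(\V)=|\Gamma(s_0)|/|G|$. The matrix $\V$ is called structured if $\rho(\V)>1/q$ and $\Gamma(s_1)\ne G$.
\end{definition}

We first show that a small set of rows determines $|\cdot|_\V$ approximately. For $I\subset[m]$ write $Z_I(\xi)=\sum_{i\in I}\nt{v_i\cdot\xi/q}^2$.

\begin{statement}\label{st:sample}
For every $\V$ there is a set $I\subset[m]$ with $|I|\le2\theta n$ such that
\begin{equation}\label{eq:sample}
\big|Z_I(\xi)-\theta n|\xi|_\V^2\big|\le\frac{\theta n}4\big(|\xi|_\V^2+s_0^2\big)\qquad\text{for all }\xi\in G.
\end{equation}
\end{statement}

\begin{proof}
Include each index in $I$ independently with probability $\theta$. By Lemma~\ref{a:chernoff}, each of the $|G|+1$ requirements fails with probability at most $2\exp(-\theta ns_0^2/36)$. It remains to note that $\theta ns_0^2=nL^{-6}$ is much larger than $\log|G|$.
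\end{proof}

The next two statements bound the number of structured matrices and the probability that a given one is almost invariant.

\begin{statement}\label{st:count}
The number of structured matrices with $\rho(\V)=\rho$ is at most $(16\rho)^{-m}$.
\end{statement}

\begin{proof}
Let $\V$ be such a matrix. Since $\rho>1/q$, the symmetric set $\Gamma(s_0)$ generates $G$. So there is a path with steps in $\Gamma(s_0)$ from $0$ to a point outside $\Gamma(s_1)$. Each step changes $|\cdot|_\V$ by at most $s_0$. Hence for $a=0,\dots,K-1$ the path contains a point $\xi_a$ with
$$
4as_0\le|\xi_a|_\V\le(4a+1)s_0 .
$$
The sets $\xi_a+\Gamma(s_0)$ are disjoint and lie in $\Gamma(s_1)$. Therefore $|\Gamma(s_1)|\ge K\rho|G|$.

Take $I$ from Statement~\ref{st:sample} and put $\Gamma'=\{\xi:Z_I(\xi)\le\frac32\theta ns_1^2\}$. By~\eqref{eq:sample},
$$
\Gamma(s_1)\subset\Gamma'\subset\Gamma(2s_1).
$$
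Define the real function $h$ and the set $U$ by
$$
h(g)=\frac1{|\Gamma'|}\sum_{\xi\in\Gamma'}e(g\cdot\xi/q),\qquad U=\{g\in G:h(g)\ge1/2\}.
$$
Parseval's identity gives $\sum_gh(g)^2=|G|/|\Gamma'|$, so $1\le|U|\le4/(K\rho)$. From $1-\cos2\pi x\le2\pi^2\nt x^2$ we get
$$
\sum_{i=1}^m(1-h(v_i))\le2\pi^2n(2s_1)^2 .
$$
Thus at most $16\pi^2s_1^2n$ rows of $\V$ lie outside $U$.

We now count. There are at most $2^m$ sets $I$, and at most $|G|^{2\theta n}\le2^{5n}\le2^{15m}$ choices of the rows with indices in $I$. These data determine $U$. There are at most $2^m$ choices of the indices of the rows outside $U$, and at most $|G|^{16\pi^2s_1^2n}\le2^m$ choices of these rows. The other rows can be chosen in at most $|U|^m$ ways. The product is at most $(2^{20}/(K\rho))^m=(16\rho)^{-m}$.
\end{proof}

For a $k\times k$ matrix $\M$ consider the condition
\begin{equation}\label{eq:inv}
\text{the first $m-2$ rows of }\ \A_m\V-\V\M\ \text{ vanish.}
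\end{equation}

\begin{statement}\label{st:prob}
Let $\V$ be a fixed structured matrix with $\rho(\V)=\rho$, and let $\M$ be a fixed matrix over $\F_q$. The probability that $\mathcal F$ and~\eqref{eq:inv} both hold is at most $(8\rho)^m$.
\end{statement}

\begin{proof}
Take $I$ from Statement~\ref{st:sample} and put $J=[m-2]\setminus I$. Condition on the points $X_j$, $j\notin I$. Inequality~\eqref{eq:fourier} for the vectors $\varphi$ supported on $J$ involves only these points, so we may assume that it holds. Condition~\eqref{eq:inv} implies
$$
\sum_{i\in I}\chi(X_j,X_i)\,v_i=g_j\qquad\text{for all }j\in J,
$$
where the $g_j\in G$ are now fixed. The points $X_i$, $i\in I$, are independent copies of $Y$. By Fourier inversion on $G^J$, the conditional probability of this system is at most
\begin{align*}
\frac1{|G|^{|J|}}\sum_{(\xi_j)\in G^J}\ \prod_{i\in I}\Big|\beta\big((v_i\cdot\xi_j/q)_{j\in J}\big)\Big|
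&\le\frac{C_0^{|I|}}{|G|^{|J|}}\sum_{(\xi_j)\in G^J}\exp\Big(-\frac Tn\sum_{j\in J}Z_I(\xi_j)\Big)\\
&=C_0^{|I|}\Big(\frac1{|G|}\sum_{\xi\in G}e^{-TZ_I(\xi)/n}\Big)^{|J|}.
\end{align*}
If $\xi\notin\Gamma(s_0)$, then~\eqref{eq:sample} gives $TZ_I(\xi)/n\ge T\theta s_0^2/2=L^2/2$. So the last bracket is at most $\rho+e^{-L^2/2}\le2\rho$. Since $\rho>1/q$ and $m-|J|\le|I|+2$, the probability is at most
$$
C_0^{|I|}q^{|I|+2}(2\rho)^m .
$$
Each of the first two factors is at most $2^m$, because $|I|\le2n/L^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:good}]
Let $\mathcal R$ be the event that~\eqref{eq:inv} has no solution over $\F_q$ with $k\le2L$ and structured $\V$. There are $\exp(O(L^3))=e^{o(n)}$ choices of $k$, $\M$ and $\rho$. By Statements~\ref{st:count} and~\ref{st:prob},
$$
\Pb(\mathcal F\setminus\mathcal R)\le e^{o(n)}2^{-m}.
$$
With Lemma~\ref{l:sparse} and Theorem~\ref{th:fourier} this shows that $\mathcal F\cap\mathcal S\cap\mathcal R$ has probability at least $1-2^{-L}$. We verify~\eqref{eq:good} on this event.

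First we associate an integer matrix $\V$ with $W$. If $W$ is an invariant subspace of dimension $k$, let the columns of $\V$ be a basis of the lattice $W\cap\Z^m$. Then $\A_m\V=\V\M$ with an integer matrix $\M$. The lattice is a direct summand of $\Z^m$, so $\V$ has rank $k$ modulo every prime.

If $W=\{w\}$ with a quasi-eigenvector $w$, consider the $\Z[\lambda]$-module generated by $w_1,\dots,w_m$. It is a free abelian group of some rank $k\le2L$. Write a basis of it as a column $b$. Then $w=\V b$ and $\lambda b=\M b$ with integer matrices $\V$ and $\M$. The entries of $b$ are linearly independent over $\Q$. Hence~\eqref{eq:inv} holds, and $N_m(Y)^Tw=0$ is equivalent to $N_m(Y)^T\V=0$. We divide $\V$ by the greatest common divisor of its entries, which preserves these two properties.

In both cases we have to estimate $P:=\Pb_Y(N_m(Y)^T\V=0)$.

\emph{Case $k\le2L$.} Reduce $\V$ and $\M$ modulo $q$. Then $\V\ne0$. Suppose that $\Gamma(s_1)=G$. For $v_i\ne0$ the mean of $\nt{v_i\cdot\xi/q}^2$ over $\xi\in G$ is at least $1/16$. So $\V$ has at most $16s_1^2n$ nonzero rows. By~\eqref{eq:inv}, $\A_m\V$ has at most $16s_1^2n+2\le2\delta n$ nonzero rows. A nonzero column of $\V$ then contradicts $\mathcal S$.

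Hence $\Gamma(s_1)\ne G$. On $\mathcal R$ the matrix $\V$ is not structured, so $\rho(\V)\le1/q$. By~\eqref{eq:fourier},
$$
P\le\frac1{|G|}\sum_{\xi\in G}|\beta(\V\xi/q)|\le\frac1q+C_0e^{-Ts_0^2}\le2^{1-L}.
$$

\emph{Case $k>2L$.} Now $W$ is an invariant subspace. Modulo $2$ the columns of $\V$ span an $\A_m$-invariant subspace $\overline W\subset\F_2^m$ of dimension $k$. Let $S$ be the set of $u\in\overline W$ with $|\supp u|\le\delta n$. Consider the map
$$
S\times S\to\overline W,\qquad(u,u')\mapsto u+\A_mu' .
$$
If $u_1+\A_mu_1'=u_2+\A_mu_2'$, then $\A_m(u_1'-u_2')=u_2-u_1$. On $\mathcal S$ this forces $u_1'=u_2'$ and $u_1=u_2$. So the map is injective and $|S|\le2^{k/2}$. By~\eqref{eq:fourier},
$$
P\le2^{-k}\sum_{u\in\overline W}|\beta(u/2)|\le2^{-k/2}+C_0e^{-T\delta/4}\le2^{1-L}.
$$
This proves~\eqref{eq:good}.
\end{proof}

\section{Characteristic function of a row}\label{sec:fourier}

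Given $X_1,\dots,X_n$, the coordinates of $N_n(Y)$ are dependent. The next theorem shows that their characteristic function still obeys the same kind of bound as that of independent Bernoulli variables with mean of order $T/n$.

\begin{theorem}\label{th:fourier}
Under the conditions {\bf (G)} there is a constant $C_0=C_0(p)$ in~\eqref{eq:fourier} such that $\Pb(\mathcal O\cap\mathcal F)\ge1-2e^{-T}$.
\end{theorem}

To prove it we write $Y$ as a small random perturbation of another uniform point. Only a few edges are sensitive to the perturbation. We show that they behave like independent edges, and that their indices form a fair sample of $[n]$ for every $\varphi$.

\subsection{Perturbation of a point}

Let $0<\sigma\le1/2$ and $r=(1-\sigma^2(d-1)/d)^{1/2}$. Let $y$ be uniform on $S^{d-1}$. Given $y$, let $z$ be uniform on the sphere of radius $\sqrt{d-1}$ in $y^\perp$. By rotation invariance, each of the points
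$$
Y^\pm=ry\pm\sigma z/\sqrt d
$$
is uniform on $S^{d-1}$. Let $u_i$ be the projection of $X_i$ on $y^\perp$, and put
$$
a_i=\sqrt d\,\langle X_i,y\rangle,\qquad b_i=(\tau-ra_i)/\sigma .
$$
Then
\begin{equation}\label{eq:local}
\chi(X_i,Y^\pm)=\one\{\pm\langle u_i,z\rangle\ge b_i\},\qquad
\langle u_i,u_j\rangle=\langle X_i,X_j\rangle-a_ia_j/d .
\end{equation}
If $\sigma|b_i|\le1$, then $|a_i|\le C$. So Lemma~\ref{a:density} gives
\begin{equation}\label{eq:slab}
c\,\sigma x\le\Pb_y(|b_i|\le x)\le C\sigma x\qquad\text{for }0<x\le1/\sigma .
\end{equation}

\begin{statement}\label{st:nonzero}
Let $w$ be a nonzero vector over any field. Suppose that $|\langle X_i,X_j\rangle|\le d^{-1/4}$ for all distinct $i,j\in\supp w$. Then
$$
\Pb_Y\Big(\sum_iw_i\chi(X_i,Y)\ne0\Big)\ge c .
$$
\end{statement}

\begin{proof}
Take $\sigma=\sigma_0/|\supp w|$ with a small constant $\sigma_0$. Let $E_i$ be the event $\chi(X_i,Y^+)\ne\chi(X_i,Y^-)$. Up to a null set it is the event $|\langle u_i,z\rangle|>|b_i|$.

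If $|b_i|\le1$, then $|u_i|\ge1/2$, and $\Pb(E_i\mid y)\ge c$ by Lemma~\ref{a:density} in dimension $d-1$. With~\eqref{eq:slab} this gives $\Pb(E_i)\ge c\sigma$. For distinct $i,j\in\supp w$ the joint density of $(a_i,a_j)$ is bounded, by the same lemma. So Lemma~\ref{a:tail} yields
$$
\Pb(E_i\cap E_j)\le2\,\E_y\,e^{-\max(b_i^2,b_j^2)/2}\le2\,\E_y\,e^{-(b_i^2+b_j^2)/4}\le C\sigma^2 .
$$
Therefore, with probability at least $c\sigma_0-C\sigma_0^2$, exactly one of the events $E_i$, $i\in\supp w$, occurs. For small $\sigma_0$ this is a positive constant. When exactly one occurs, the sum in the statement takes different values at $Y^+$ and $Y^-$, and one of these values is nonzero.
\end{proof}

\subsection{The sensitive edges}

The following estimate is easy for a Gaussian vector. We transfer it to the sphere by Fourier inversion in the squared radius.

\begin{statement}\label{st:local}
Let $k$ be larger than an absolute constant, and let $z$ be uniform on the sphere of radius $\sqrt k$ in $\R^k$. Let $u_1,\dots,u_s\in\R^k$, where $s^2\le k$, have a Gram matrix $\G$ with $\|\G-\I\|\le\varepsilon\le1/2$. For real $b_i$ and $\varphi_i$ put
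$$
F(x)=\prod_{i=1}^se\big(\varphi_i\one\{\langle u_i,x\rangle\ge b_i\}\big).
$$
Then $|\E F(z)|\le C\Theta$, where
$$
\Theta=\exp\Big(-c\sum_{i:\,|b_i|\le1}\nt{\varphi_i}^2\Big)+2se^{-1/(4\varepsilon)} .
$$
\end{statement}

\begin{proof}
For $\operatorname{Re}\omega>0$ consider the complex measure
$$
\gamma^k_\omega(dx)=(\omega/2\pi)^{k/2}e^{-\omega|x|^2/2}\,dx
$$
on $\R^k$. Put $\kappa=1-\varepsilon$ and $\HH=(\G-\kappa\I)^{1/2}$, so that $\|\HH\|^2\le2\varepsilon$. Then
\begin{equation}\label{eq:split}
\int F\,d\gamma_\omega^k=\int\prod_{i=1}^s\Big[\int e\big(\varphi_i\one\{\sqrt\kappa\,x+(\HH h)_i\ge b_i\}\big)\gamma_\omega^1(dx)\Big]\gamma^s_\omega(dh).
\end{equation}
For real $\omega$ this is the decomposition of a Gaussian vector with covariance $\G/\omega$ into independent summands with covariances $\kappa\I/\omega$ and $\HH^2/\omega$. Both sides are analytic in $\omega$, so~\eqref{eq:split} holds in the whole half-plane.

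Take $\omega=1-2\mathrm iv$ with real $v$. Then $\gamma^1_\omega(dx)=\omega^{1/2}e^{\mathrm ivx^2}\gamma_1^1(dx)$, and every bracket in~\eqref{eq:split} has modulus at most $|\omega|^{1/2}$.

Suppose that $|b_i|\le1$ and $|(\HH h)_i|\le1$. Under $\gamma_1^1$ the indicator in the $i$-th bracket is then a Bernoulli variable whose mean $p_i$ is bounded away from $0$ and $1$. We have
$$
|1-p_i+p_ie(\varphi_i)|^2=1-4p_i(1-p_i)\sin^2\pi\varphi_i,\qquad
\int|e^{\mathrm ivx^2}-1|\,\gamma_1^1(dx)\le|v| .
$$
So the modulus of this bracket is at most
$$
|\omega|^{1/2}\big(1-c\nt{\varphi_i}^2+|v|\big)\le|\omega|^{1/2}(1+2|v|)\exp(-c\nt{\varphi_i}^2).
$$
The variation of $\gamma_\omega^s$ is the measure $|\omega|^{s/2}\gamma_1^s$. The set where $\max_i|(\HH h)_i|>1$ has $\gamma_1^s$-measure at most $2se^{-1/(4\varepsilon)}$. Since $|\omega|\le1+2|v|$, we obtain
\begin{equation}\label{eq:complex}
\Big|\int F\,d\gamma_\omega^k\Big|\le(1+2|v|)^{2s}\,\Theta .
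\end{equation}

Let $f_k$ be the chi-square density with $k$ degrees of freedom, and let $\Psi(x)$ be the mean of $F$ over the sphere of radius $\sqrt x$. The function $\Psi$ is bounded and continuous on $(0,\infty)$, and
$$
\int_0^\infty e^{\mathrm ivx}f_k(x)\Psi(x)\,dx=\omega^{-k/2}\int F\,d\gamma_\omega^k .
$$
By~\eqref{eq:complex} this Fourier transform is integrable. Inversion at $x=k$ gives
$$
f_k(k)\,|\Psi(k)|\le\frac\Theta{2\pi}\int_\R(1+4v^2)^{-k/4}(1+2|v|)^{2s}\,dv .
$$
For $|v|\le1/2$ the integrand is at most $\exp(-kv^2/2+4s|v|)$. For $|v|>1/2$ it is at most $(1+4v^2)^{-k/8}$. As $s^2\le k$, the integral is at most $C/\sqrt k$. It remains to note that $\Psi(k)=\E F(z)$, and that $f_k(k)\ge c/\sqrt k$ by Stirling's formula.
\end{proof}

\subsection{The sensitive edges form a fair sample}

From now on $\sigma=t/n$ and $\eta=t^{-1/3}$. Recall that $T=t^{1/4}$. Put
$$
I_0(y)=\{i:|b_i|\le1\},\qquad I_1(y)=\{i:|b_i|\le\sqrt t\,\},\qquad\mu=n\,\Pb_y(|b_1|\le1).
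$$
The number $\mu$ does not depend on $X_1$, and $ct\le\mu\le Ct$ by~\eqref{eq:slab}. We call $y$ \emph{typical} if
$$
|I_0(y)|\ge(1-\eta)\mu\quad\text{and}\quad|I_1(y)|\le t^2 .
$$

\begin{statement}\label{st:fair}
Suppose that $\mathcal O$ holds, and let $\varphi$ satisfy $\Delta:=n^{-1}\sum_i\nt{\varphi_i}^2\ge8\eta$. Then
$$
\Pb_y\Big(y\text{ is typical and }\sum_{i\in I_0(y)}\nt{\varphi_i}^2\le\Delta\mu/2\Big)\le Ce^{-\Delta\eta\mu/4}.
$$
\end{statement}

\begin{proof}
Put $j=\lceil\eta\mu\rceil$ and $h_i=1-\nt{\varphi_i}^2$. Let $\Sigma(y)$ be the sum of $h_{i_1}\cdots h_{i_j}$ over all ordered $j$-tuples of distinct elements of $I_0(y)$.

We have $j\le t\le d^{1/12}$. By Lemma~\ref{a:density}, on a bounded cube the joint density of $a_{i_1},\dots,a_{i_j}$ is at most $C$ times the product of their one-dimensional densities. So a given tuple lies in $I_0(y)$ with probability at most $C(\mu/n)^j$, and
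$$
\E_y\Sigma\le C\big(\mu(1-\Delta)\big)^j .
$$
On the event in the statement, $\sum_{i\in I_0(y)}h_i\ge\mu(1-\eta-\Delta/2)$. Summing over $i_j,\dots,i_1$ in turn and using $h_i\le1$, we get on this event
$$
\Sigma\ge\Big(\sum_{i\in I_0(y)}h_i-(j-1)\Big)^j\ge\big(\mu(1-2\eta-\Delta/2)\big)^j\ge\big(\mu(1-3\Delta/4)\big)^j .
$$
Since $(1-\Delta)/(1-3\Delta/4)\le e^{-\Delta/4}$, the claim follows from Markov's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:fourier}]
By Lemma~\ref{a:tail}, $\Pb(\mathcal O^c)\le n^2e^{-\sqrt d/2}\le e^{-T}$.

For fixed $y$ and random $X_1,\dots,X_n$, the numbers $|I_0(y)|$ and $|I_1(y)|$ are binomial. Their means are $\mu$ and at most $Ct^{3/2}$. By Lemma~\ref{a:chernoff}, $y$ fails to be typical with probability at most $4\exp(-ct^{1/3})\le e^{-2T}$. By Fubini's theorem and Markov's inequality, with probability at least $1-e^{-T}$ the points satisfy
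\begin{equation}\label{eq:typical}
\Pb_y(y\text{ is not typical})\le e^{-T}.
\end{equation}
We show that $\mathcal O$ and~\eqref{eq:typical} imply~\eqref{eq:fourier}.

Fix $\varphi$ and define $\Delta$ as in Statement~\ref{st:fair}. If $\Delta<8\eta$, then $T\Delta\le1$, and~\eqref{eq:fourier} holds with $C_0=3$. So let $\Delta\ge8\eta$. We compute $\beta(\varphi)$ with $Y=Y^+$ and condition on a typical $y$.

By~\eqref{eq:local} and Lemma~\ref{a:tail}, outside an event of conditional probability at most $2ne^{-t/2}$ we have $\chi(X_i,Y^+)=\one\{b_i\le0\}$ for all $i\notin I_1(y)$. These indices then contribute a fixed factor of modulus one.

For $i\in I_1(y)$ we have $\sigma|b_i|\le t^{3/2}/n\le1$, and hence $|a_i|\le C$. By~\eqref{eq:local} and~\eqref{eq:range}, the Gram matrix $\G$ of the vectors $u_i$, $i\in I_1(y)$, satisfies
$$
\|\G-\I\|\le t^2(d^{-1/4}+C/d)\le2/t .
$$
Also $|I_1(y)|^2\le t^4\le d-1$. Statement~\ref{st:local} with $k=d-1$ and $\varepsilon=2/t$ gives
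$$
\Big|\E_z\,e\Big(\sum_{i=1}^n\varphi_i\chi(X_i,Y^+)\Big)\Big|
\le C\exp\Big(-c\sum_{i\in I_0(y)}\nt{\varphi_i}^2\Big)+Ct^2e^{-t/8}+4ne^{-t/2}.
$$
We average over $y$ and use~\eqref{eq:typical} and Statement~\ref{st:fair}:
$$
|\beta(\varphi)|\le e^{-T}+Ce^{-\Delta\eta\mu/4}+Ce^{-c\Delta\mu}+Ct^2e^{-t/8}+4ne^{-t/2}.
$$
Here $\eta\mu\ge ct^{2/3}$, $\Delta\le1$ and $\log n\le T=t^{1/4}$. So every term is at most $Ce^{-T\Delta}$, and~\eqref{eq:fourier} follows.
\end{proof}

\appendix
\section{Auxiliary lemmas}

\begin{lemma}[Decoupling, see~\cite{CTV}]\label{a:decoupling}
Let $U,U',Z$ be independent random elements, where $U'$ has the law of $U$. For every event $E(U,Z)$,
$$
\Pb(E(U,Z))^2\le\Pb\big(E(U,Z)\cap E(U',Z)\big).
$$
\end{lemma}

\begin{proof}
The right-hand side equals $\E[\Pb(E(U,Z)\mid Z)^2]$. Apply Jensen's inequality.
\end{proof}

\begin{lemma}\label{a:chernoff}
Let $S$ be a sum of independent random variables with values in $[0,1]$. For $x>0$,
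$$
\Pb(|S-\E S|\ge x)\le2\exp\Big(-\frac{x^2}{2\E S+x}\Big).
$$
\end{lemma}

\begin{proof}
This is Bernstein's inequality combined with $\operatorname{Var}S\le\E S$, see~\cite[Chapter~2]{BLM}.
\end{proof}

\begin{lemma}\label{a:tail}
Let $z$ be uniform on the sphere of radius $\sqrt k$ in $\R^k$, and let $|u|\le1$. Then $\Pb(|\langle u,z\rangle|\ge x)\le2e^{-x^2/2}$ for $x\ge0$.
\end{lemma}

\begin{proof}
A standard Gaussian vector $g$ has the law of $|g|z/\sqrt k$ with $z$ independent of $g$, and $\E|g|^{2j}\ge k^j$. So the even moments of the symmetric variable $\langle u,z\rangle$ do not exceed those of a standard normal variable. Hence $\E e^{v\langle u,z\rangle}\le e^{v^2/2}$, and Markov's inequality applies.
\end{proof}

\begin{lemma}\label{a:density}
Let $d$ be large and $j\le d^{1/8}$. Let $x_1,\dots,x_j\in S^{d-1}$ satisfy $|\langle x_i,x_l\rangle|\le d^{-1/4}$ for $i\ne l$, and let $y$ be uniform on $S^{d-1}$. The density of $(\sqrt d\langle x_i,y\rangle)_{i\le j}$ is bounded by an absolute constant. At a point $a\in[-R,R]^j$, where $R$ is fixed, it equals
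$$
(2\pi)^{-j/2}\exp\big(-|a|^2/2+O_R(j^2d^{-1/4})\big).
$$
\end{lemma}

\begin{proof}
Let $\G$ be the Gram matrix of the $x_i$. A linear change of variables in the density of $j$ coordinates of $y$ shows that the required density is
$$
\frac{\Gamma(d/2)}{\Gamma((d-j)/2)\,(\pi d)^{j/2}}\,(\det\G)^{-1/2}\Big(1-\frac{a^T\G^{-1}a}d\Big)_+^{(d-j-2)/2}.
$$
The first factor is $(2\pi)^{-j/2}\exp(O(j^2/d))$. Since $\|\G-\I\|\le jd^{-1/4}$, we have $\log\det\G=O(j^2d^{-1/4})$. On the cube, $a^T\G^{-1}a=|a|^2+O_R(j^2d^{-1/4})$. Both claims follow.
\end{proof}

\begin{lemma}\label{a:minors}
Let $\HH$ be a real symmetric matrix of order $n\ge4$ and rank $n-1$, all of whose principal minors of order $n-2$ vanish. Then $\HH$ has an invertible principal block of order $n-3$ whose Schur complement has a zero off-diagonal entry.
\end{lemma}

\begin{proof}
The adjugate of $\HH$ is symmetric of rank one, so it has a nonzero diagonal entry. Thus some principal block of order $n-1$ is invertible. By assumption its inverse has zero diagonal. The inverse therefore has a nonzero off-diagonal entry, and hence a nonzero principal minor of order $2$. By Jacobi's identity for complementary minors, $\HH$ has an invertible principal block of order $n-3$.

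Let $(S_{ij})_{i,j\le3}$ be the Schur complement of this block in $\HH$. Its diagonal vanishes by assumption, and it is singular because $\HH$ is singular. So its determinant $2S_{12}S_{13}S_{23}$ equals zero.
\end{proof}

\end{document}
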